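\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\rm d}}
\def\div{{\rm div}}
\def\1{{\mathbf 1}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\mP{{\mathbb P}}
\def\mG{{\mathbb G}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\bV{{\mathbf V}}
\def\cE{{\mathcal E}}
\def\sC{{\mathscr C}}
\def\sH{{\mathscr H}}
\def\sL{{\mathscr L}}
\def\<{\langle}
\def\>{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Second order SDEs with measurable diffusion coefficients]
{Uniqueness and non-uniqueness for second order SDEs with measurable diffusion coefficients}
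\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order stochastic differential equations whose diffusion coefficient is bounded, uniformly elliptic, measurable and independent of the velocity. X. Zhang proved that the generalized martingale problem is well posed, and asked whether every classical martingale solution is a generalized one. We first extend his well-posedness theorem to distribution dependent diffusion coefficients and to unbounded initial densities. We then answer the question in the negative. In every dimension $d\geq2$ there is a scalar Borel function $\sigma$, bounded away from zero and infinity, such that $\dif\dot X_t=\sigma(X_t)\dif W_t$ has infinitely many solutions in law for every initial distribution. For time dependent $\sigma$ this happens already when $d=1$. In the remaining case, $d=1$ and $\sigma=\sigma(x)$, weak uniqueness holds.

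\bigskip\noindent
\textbf{Keywords}: Martingale problem, weak non-uniqueness, McKean-Vlasov SDE, kinetic Fokker-Planck-Kolmogorov equation, relative entropy.

\noindent
\textbf{AMS 2020 Mathematics Subject Classification:} 60H10, 35H10, 35Q84.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. The subject of this paper is the second order McKean-Vlasov SDE
\begin{align}\label{MV}
\dif\dot X_t=b_\rho(t,Z_t)\dif t+\sqrt{2a_\rho}(t,X_t)\dif W_t,\qquad Z_t:=(X_t,V_t):=(X_t,\dot X_t),
\end{align}
where $\rho_t$ is the density of $Z_t$ and, for $z=(x,v)\in\mR^{2d}$,
$$
a_\rho(t,x):=\int_{\mR^{2d}}a(t,x,z')\rho_t(z')\dif z',\quad
b_\rho(t,z):=\int_{\mR^{2d}}b(t,z,\rho_t(z),z')\rho_t(z')\dif z'.
$$
The symmetric matrix $a(t,x,z')$ and the vector $b(t,z,r,z')$ are Borel functions. As $a_\rho$ is free of $v$, the kinetic Fokker-Planck-Kolmogorov equation (FPKE) for $\rho$ has divergence form:
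\begin{align}\label{FPK}
\p_t\rho+v\cdot\nabla_x\rho=\div_v(a_\rho\nabla_v\rho-b_\rho\rho).
\end{align}

For linear kinetic SDEs with continuous diffusion coefficients, weak uniqueness is known from the works of Brunick \cite{Br13} and Menozzi \cite{Me18}. Pascucci and Rondelli \cite{PR25} proved well-posedness for H\"older continuous, distribution dependent diffusion coefficients. For measurable coefficients, Zhang \cite{Zh} used the structure \eqref{FPK}, De Giorgi's method and the H\"older estimate of \cite{GIMV19} to construct weak solutions. He also proved that a \emph{generalized} martingale problem is well posed when $a=a(t,x)$ and the initial density is in $C^1_b$ (\cite[Theorem 1.5]{Zh}). In \cite[Remark 1.6]{Zh} he left open whether every classical martingale solution is a generalized one, even for $a=a(x)$ and $b=b(z)$. This is the question of weak uniqueness in the usual sense.

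Krylov and Harnack estimates for kinetic operators with general measurable coefficients $a(t,x,v)$ have since been obtained in \cite{HZ26,LM26}. They give weak existence \cite{HZ26}, but do not decide uniqueness. For first order SDEs, the examples of Nadirashvili \cite{Na97} and Safonov \cite{Sa99} show that two smooth approximations of one measurable matrix can lead to different limits. In the present setting, the stability theorem \cite[Theorem 5.2]{Zh} rules this out for approximations that are independent of $v$.

\subsection{Main results}
Put $\sL_\rho:={\rm tr}(a_\rho\nabla_v^2)+v\cdot\nabla_x+b_\rho\cdot\nabla_v$. The two notions of solution below are those of \cite[Definitions 6.1 and 7.1]{Zh}.

\begin{definition}\label{Def}
Let $s\geq0$, and let $\mP$ be a probability measure on $C([s,\infty);\mR^{2d})$ under which $\omega_s$ has law $\nu$ and $\omega_t$ has a density $\rho_t$ for almost all $t$.
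\begin{enumerate}[(i)]
\item $\mP$ is a classical martingale solution of \eqref{MV} starting from $(s,\nu)$ if, for each $f\in C^2_c(\mR^{2d})$, the process $f(\omega_t)-\int_s^t\sL_\rho f(r,\omega_r)\dif r$ is a martingale.
\item $\mP$ is a generalized martingale solution if, for each $T>s$ and $f\in C_c^\infty(\mR^{2d})$, the process $u(t,\omega_t)-\int_s^tf(\omega_r)\dif r$ is a martingale on $[s,T]$. Here $u$ is the unique bounded continuous weak solution of $\p_tu+\sL_\rho u=f$, $u(T)=0$, with $\nabla_vu$ uniformly locally square integrable.
\end{enumerate}
\end{definition}

Classical martingale solutions are the laws of weak solutions. Our assumption on the coefficients is the following.
\begin{enumerate}
\item[{\bf(H)}] There are $\kappa_0,\kappa_1,\kappa_2>0$ such that $\kappa_0{\mathbb I}\leq a\leq\kappa_1{\mathbb I}$, $|b|\leq\kappa_2$ and
$$
|b(t,z,r,z')-b(t,z,r',z')|\leq\kappa_2|r-r'|.
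$$
\end{enumerate}
Let $\pi(z):=c_d(1+|z|^2)^{-d-1}$ be normalized to be a probability density on $\mR^{2d}$, and set $\cE(f):=\int f\log(f/\pi)$. This entropy is finite if $f\log^+f$ and $f\log(1+|z|)$ are integrable.

\begin{theorem}\label{Th1}
Assume {\bf(H)}. Let $s\geq0$ and let $f_0$ be a probability density on $\mR^{2d}$ such that
\begin{enumerate}[(i)]
\item $\cE(f_0)<\infty$, in case $a$ depends on $z'$;
\item $f_0\in L^p$ for some $p\in(4d,\infty)$, in case $b$ depends on $r$.
\end{enumerate}
Then \eqref{MV} has exactly one generalized martingale solution starting from $(s,f_0)$. It is also a classical martingale solution, so that its density solves \eqref{FPK} in the sense of distributions.
\end{theorem}

\begin{remark}\rm
(i) The well-posedness in \cite[Theorem 1.5]{Zh} is the case $a=a(t,x)$, $f_0\in C^1_b$. Here the diffusion may depend on the distribution through a kernel that is only measurable in each variable.

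(ii) Condition (i) cannot simply be dropped in favour of arbitrary initial measures. Take $d=1$, $s=0$, $\nu=\delta_0$, $b=0$ and $a=1+4R^2\1_{\{|v'|\geq R\sqrt t\}}$. Then $V=\sqrt{2\alpha}\,W$ gives a generalized martingale solution whenever
$$
\alpha=g(\alpha):=1+4R^2\bP(\sqrt{2\alpha}|W_1|\geq R).
$$
For large $R$ we have $g(1)>1$, $g(2)<2$ and $g(R^2)>R^2$, so there are at least two solutions.
\end{remark}

One would like to have uniqueness of \emph{classical} martingale solutions in Theorem \ref{Th1}. Our principal result is that this fails, already for the linear equation with scalar diffusion coefficient
\begin{align}\label{SDE}
\dif\dot X_t=b(t,Z_t)\dif t+\sigma(t,X_t)\dif W_t,\qquad Z_0\sim\nu.
\end{align}

\begin{theorem}\label{Th2}
There are constants $0<\lambda<\Lambda<\infty$ for which the following hold.
\begin{enumerate}[(i)]
\item For every $d\geq1$ there is a Borel function $\sigma:\mR_+\times\mR^d\to[\lambda,\Lambda]$, smooth outside a closed Lebesgue null set, such that \eqref{SDE} has infinitely many classical martingale solutions for every probability measure $\nu$ and every bounded Borel drift $b$.
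\item For every $d\geq2$ such a $\sigma$ can be chosen independent of $t$.
\item If $d=1$ and $\sigma=\sigma(x)$ is any Borel function bounded away from zero and infinity, then \eqref{SDE} has exactly one classical martingale solution for every $\nu$ and every bounded Borel $b$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(i) In (i) and (ii), exactly one of the classical solutions is a generalized one. Thus the question of \cite[Remark 1.6]{Zh} has a negative answer for all $d\geq2$ and a positive answer for $d=1$. Part (iii) is an elementary time change, included to complete the classification.

(ii) For $b=0$ the solutions we construct have different laws at time $2$. Hence the linear equation $\p_t\rho+v\cdot\nabla_x\rho=\frac12\div_v(\sigma^2\nabla_v\rho)$ has, for every initial law, infinitely many distributional solutions that are probability densities.

(iii) Our ratio $\Lambda/\lambda$ is very large and we have not tried to reduce it. We also do not know whether uniqueness holds among classical solutions with bounded densities.
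\end{remark}

The idea behind Theorem \ref{Th2} is the following. When $b=0$ and $\sigma(t,x)$ is smooth, the maximum principle prevents the density from concentrating. A coefficient $\sigma(t,x,v)$ can concentrate it: one switches the noise off as soon as the particle is heading for a point of a given lattice. We call such a coefficient a \emph{lens}. A small lens detects velocities, because it gathers near a fine lattice only those particles whose velocity is close to a chosen value. Noise applied next to that fine lattice depends on $(t,x)$ alone, but it acts mostly on those particles. In this way many small lenses and velocity independent noise can be assembled into one large lens of the same quality. Iteration confines the dependence on $v$ to a null set of times, while the concentration survives.

Iteration over scales also underlies \cite{Na97,Sa99}, and the idea of a mechanism built from smaller copies of itself is inspired by G\'acs' self-simulating automata \cite{Ga01}. Theorem \ref{Th1} rests on a kinetic version of the entropy estimate of Bogachev, R\"ockner and Shaposhnikov \cite{BRS16}. For fixed point arguments based on relative entropy, see also \cite{La18}.

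\subsection{Plan of the paper}
Section 2 collects the linear theory that we quote and a lemma on martingales. Section 3 proves Theorem \ref{Th1}. Section 4, which does not use Section 3, constructs the lenses. Section 5 proves Theorem \ref{Th2}.

We write $A\lesssim B$ for $A\leq CB$. In Sections 2 and 3 the constant $C$ may depend on $d,p$ and the $\kappa_i$. In Sections 4 and 5 it is absolute. We identify absolutely continuous measures with their densities, and put $\inf\emptyset=\infty$.

\section{Preliminary}

\subsection{Linear generalized martingale problems}
Let $\sC$ be the class of Borel pairs $a=a(t,x)$, $b=b(t,z)$ with $\kappa_0{\mathbb I}\leq a\leq\kappa_1{\mathbb I}$ and $|b|\leq\kappa_2$. Let $a_n,b_n$ denote their mollifications in the space variables. The next statement is \cite[Theorem 1.5, Remarks 1.6(i) and 7.3]{Zh} for linear equations; the convergence is part of the existence proof in \cite[Section 7]{Zh}.

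\begin{theorem}\label{Lin}
For $(a,b)\in\sC$, $s\geq0$ and any probability measure $\nu$, there is a unique generalized martingale solution $\mP^{a,b}_{s,\nu}$. It is a classical martingale solution, and it is the weak limit of the laws of the solutions starting from $(s,\nu)$ with coefficients $(a_n,b_n)$.
\end{theorem}

The last assertion clearly persists if the $n$-th solution starts from $\nu_n$ and $\nu_n\to\nu$ in total variation. Let $\rho_t$ be the marginals of $\mP^{a,b}_{s,\nu}$. By Theorem \ref{Lin}, $\rho_t$ depends only on the coefficients up to time $t$, and the law of the path after time $t$ is $\mP^{a,b}_{t,\rho_t}$. We refer to this as the flow property.

By \cite[Theorem 1.4]{LP17}, applied to the forward equation, the transition densities for $(a_n,b_n)$ from $(s,x,v)$ to $(t,x',v')$ are bounded for $0<t-s\leq T$ by
$$
C(t-s)^{-2d}\exp\Big\{-\frac{|x'-x-(t-s)v|^2}{C(t-s)^3}-\frac{|v'-v|^2}{C(t-s)}\Big\},\qquad C=C(T,d,\kappa_i).
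$$
Consequently $\rho_t$ is a density for every $t>s$. If $\nu=f_0\in L^p$, then
\begin{align}\label{Lp}
\|\rho_t\|_p+(t-s)^{2d/p}\|\rho_t\|_\infty\leq C_T\|f_0\|_p,\qquad 0<t-s\leq T,
\end{align}
both for the approximations and for the limit.

\subsection{Martingales near a lattice}
For $L>0$ write $|y|_L:={\rm dist}(y,L\mZ)$.

\begin{lemma}\label{Mart}
Let $(Y_t)_{t\in[r,r']}$ be a real continuous martingale and $\ell_0,\ell_1,\ell_2,A>0$. Put
$$
T_1:=\inf\{t\in[r,r']:|Y_t|_L\leq\ell_1\},\qquad T_2:=\inf\{t\in[r,r']:|Y_t|_L=0\}.
$$
Then
\begin{align}
\bP\big(|Y_r|_L\leq\ell_0,\ T_2=\infty,\ \<Y\>_{r'}-\<Y\>_r\geq A\big)&\leq\ell_0/\sqrt A,\label{M1}\\
\bP\big(T_1<\infty,\ T_2=\infty,\ |Y_{r'}|_L>\ell_2\big)&\leq\ell_1/\ell_2.\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Write $Y-Y_r$ as a time changed Brownian motion independent of $Y_r$. On the event in \eqref{M1}, this Brownian motion avoids up to time $A$ a point at distance at most $\ell_0$. The reflection principle gives \eqref{M1}.

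For \eqref{M2}, let $y$ be a point of $L\mZ$ nearest to $Y_{T_1}$. After $T_1$, the process $|Y_{t\wedge T_2}-y|$ is a nonnegative martingale whose initial value is at most $\ell_1$. Now apply Markov's inequality.
\end{proof}

\section{Well-posedness of generalized martingale problems}

For probability densities $f,g$ put
$$
d_H(f,g):=\|\sqrt f-\sqrt g\|_2,\quad H(f|g):=\int f\log\frac fg,\quad I(f):=\int\frac{|\nabla_vf|^2}f.
$$
Recall that $H$ is jointly lower semicontinuous under weak convergence, and that
\begin{align}\label{Hel}
d_H^2\leq H,\qquad\|f-g\|_1\leq2d_H(f,g),\qquad\|f-g\|_2^2\leq4\|f\vee g\|_\infty d^2_H(f,g).
\end{align}

\begin{lemma}\label{Stab}
For $i=1,2$, let $(a^i,b^i)\in\sC$ and let $\rho^i_t$ be the marginals of $\mP^{a^i,b^i}_{s,f_0}$. There is a constant $C_0=C_0(d,\kappa_0,\kappa_1,\kappa_2)$ such that
\begin{align}\label{Ent}
\cE(\rho^1_t)\leq\cE(f_0)+C_0(t-s),\qquad t>s.
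\end{align}
Suppose further that $t\leq s+1$, and that on $[s,t]$ we have $\|a^1-a^2\|\leq\alpha$ and $|b^1-b^2|\leq\beta+g$, with constants $\alpha,\beta$ and a function $g=g(r,z)\geq0$. Then
\begin{align}\label{St}
\begin{split}
d_H^2(\rho^1_t,\rho^2_t)\lesssim{}&\alpha^2\big[\cE(f_0)-\cE(\rho^1_t)+C_0(t-s)\big]+\beta^2(t-s)\\
&+\|f_0\|_p\int_s^t(r-s)^{-2d/p}\|g(r)\|_2^2\dif r.
\end{split}
\end{align}
The first term is omitted if $\alpha=0$, and otherwise we assume $\cE(f_0)<\infty$. The last term is omitted if $g=0$, and otherwise we assume $f_0\in L^p$.
\end{lemma}

\begin{proof}
Truncate $f_0/\pi$ to a bounded function with compact support, mollify it, add a small constant and normalize. This produces probability densities $f^n_0\to f_0$ in $L^1$ such that $f_0^n/\pi$ belongs to $C^\infty_b$ and is bounded away from zero. We can also arrange that $\cE(f_0^n)\to\cE(f_0)$ and $\|f_0^n\|_p\to\|f_0\|_p$ whenever these limits are finite.

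Consider first the solutions with coefficients $(a^i_n,b^i_n)$ and initial density $f_0^n$, and suppress $n$. The quotient $\rho^i/\pi$ solves a linear kinetic equation whose diffusion matrix and lower order coefficients are in $L^\infty_tC_b^\infty$, because $\nabla_v\log\pi$ and $v\cdot\nabla_x\log\pi$ are in $C_b^\infty$. By the Feynman-Kac formula, on bounded time intervals $\rho^i/\pi$ is bounded in $C^\infty_b$ and bounded away from zero. This justifies the integrations by parts below. First,
\begin{align*}
\frac{\dif}{\dif t}\cE(\rho^1_t)&=-\int(a^1\nabla_v\rho^1-b^1\rho^1)\cdot\nabla_v\log\frac{\rho^1}\pi-\int\rho^1v\cdot\nabla_x\log\pi\\
&\leq-\frac{\kappa_0}2I(\rho^1_t)+C_0.
\end{align*}
Second, with $\ell:=\log(\rho^1/\rho^2)$,
\begin{align*}
\frac{\dif}{\dif t}H(\rho^1_t|\rho^2_t)
&=-\int\rho^1\big[a^2\nabla_v\ell+(a^1-a^2)\nabla_v\log\rho^1-(b^1-b^2)\big]\cdot\nabla_v\ell\\
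&\leq\frac1{2\kappa_0}\Big(\alpha^2I(\rho^1_t)+2\beta^2+2\|\rho^1_t\|_\infty\|g(t)\|_2^2\Big).
\end{align*}
Here we used that mollification does not increase $L^\infty$ or $L^2$ norms. Integrate both inequalities in time, bound $\int_s^tI(\rho^1_r)\dif r$ by the first one, and use \eqref{Lp}. Letting $n\to\infty$, we obtain \eqref{Ent} and \eqref{St} from Theorem \ref{Lin}, \eqref{Hel} and the lower semicontinuity of $H$ and $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
For a measurable curve $\mu=(\mu_t)_{t>s}$ of probability densities, let $\Phi\mu$ be the curve of marginals of $\mP^{a_\mu,b_\mu}_{s,f_0}$. The generalized martingale solutions of \eqref{MV} are exactly the measures $\mP^{a_\rho,b_\rho}_{s,f_0}$ with $\Phi\rho=\rho$, and they are classical solutions by Theorem \ref{Lin}. So we must show that $\Phi$ has a unique fixed point.

({\sc Step 1}) Let $\tau\leq1$. Consider the curves on $(s,s+\tau]$ with the complete metric $D(\mu^1,\mu^2):=\sup_td_H(\mu^1_t,\mu^2_t)$. If $b$ depends on $r$, restrict to the closed set of curves with $\mu_t\leq C_1\|f_0\|_p(t-s)^{-2d/p}$. By \eqref{Lp} this set contains the range of $\Phi$.

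By {\bf(H)} and \eqref{Hel}, Lemma \ref{Stab} applies with $\alpha,\beta\lesssim D(\mu^1,\mu^2)$ and $g=\kappa_2|\mu^1-\mu^2|$. It gives
$$
D^2(\Phi\mu^1,\Phi\mu^2)\lesssim\big(e(\tau)+\tau+\|f_0\|_p^2\tau^{1-4d/p}\big)D^2(\mu^1,\mu^2),
$$
where $e(\tau)$ is the supremum of $\cE(f_0)-\cE(\rho_t)+C_0(t-s)$ over $t\in(s,s+\tau]$ and over the linear solutions $\rho$ starting from $(s,f_0)$ with coefficients in $\sC$. The first term is absent if $a$ is independent of $z'$, and the last one is absent if $b$ is independent of $r$.

Since the coefficients in $\sC$ are uniformly bounded, $\rho_t\to f_0$ weakly as $t\downarrow s$, uniformly over $\sC$. Lower semicontinuity of $\cE$ yields $e(\tau)\to0$ as $\tau\to0$. Hence $\Phi$ is a contraction for small $\tau$.

({\sc Step 2}) Let $T^*$ be the supremum of those $T$ such that $\Phi$ has a unique fixed point on $(s,T']$ for every $T'\in(s,T]$. Suppose that $T^*<\infty$. These fixed points determine the coefficients on $(s,T^*)$, and therefore also $\rho_{T^*}$. By \eqref{Ent} and \eqref{Lp}, $\rho_{T^*}$ satisfies the assumptions made on $f_0$. Step 1 applied at $(T^*,\rho_{T^*})$, together with the flow property, extends existence and uniqueness beyond $T^*$. This contradiction shows that $T^*=\infty$.
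\end{proof}

\section{Construction of lenses}

In this section the position is one-dimensional. Let $\eta$ be the reciprocal of a large integer, and set
\begin{gather*}
L:=\eta^{57},\quad\delta:=\eta^{120},\quad\eps:=\delta L,\quad q:=\eta^{110},\quad Q:=\eta^{112},\\
h:=\eta^{100},\quad N:=\eta^{-109},\quad J:=40,\quad\lambda:=\theta:=\eta^{1000},\quad\Lambda:=\eta^{-500}.
\end{gather*}
Only finitely many smallness conditions will be imposed on $\eta$, and all involve absolute constants only. In particular, the same $\eta$ serves at every step of the iteration. The grid $\mG:=\{0,\eps,\dots,L-\eps\}$ has $1/\delta$ points, and
\begin{align}\label{Grid}
\#\{f\in\mG:|y-f|_L\leq9\eps\}\leq19,\qquad y\in\mR.
\end{align}

\subsection{Definition and a first lens}
For Theorem \ref{Th2}(ii) we need estimates that tolerate a bounded distortion of the noise. Call a bounded Lipschitz map $\Sigma:\mR^2\to\mR^{2\times2}$ \emph{admissible} if the squared length of its first row lies in $[\frac12,2]$. For a planar Brownian motion $B$, consider
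\begin{align}\label{Sys}
\dif X_t=V_t\dif t,\qquad\dif\bV_t=\sigma(t,X_t,V_t)\Sigma(\bV_t)\dif B_t,\qquad t\in[0,1],
\end{align}
where $V$ is the first component of $\bV$. Thus $\frac12\sigma^2\dif t\leq\dif\<V\>_t\leq2\sigma^2\dif t$.

\begin{definition}\label{Lens}
Let $\phi$ be a real random variable, and let $\sigma:\mR^3\to[\lambda,\Lambda]$ be a smooth random function which equals $\lambda$ for $t\notin(0,1)$ and has deterministic bounds on its derivatives of each order. Let $U$ be uniform on $[0,\eps]$, with $(\sigma,\phi)$, $U$ and $B$ independent. We call $(\sigma,\phi)$ a lens if, for every admissible $\Sigma$ and every deterministic initial point with $V_0=v$, the solution of \eqref{Sys} satisfies:
\begin{enumerate}
\item[{\bf(L1)}] if $|v|\leq1$, then $\bP\big(|X_1-\phi|_L\leq\eps,\ \sup_{t\leq1}|V_t|\leq2\big)\geq\frac12$;
\item[{\bf(L2)}] if $|v|\geq5$ and $u\geq0$, then $\bP\big(|X_1+(U+u)V_1-\phi|_L\leq9\eps\big)\leq q$;
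\item[{\bf(L3)}] for every $v$, $\bE\int_0^1\sigma^2(t,X_t,V_t)\dif t\leq Q$.
\end{enumerate}
\end{definition}

So a lens focuses slow particles on $\phi+L\mZ$, rarely focuses fast ones, and changes velocities little. The probabilities include the randomness of the lens. Martingales and stopping times refer to the Brownian filtration enlarged at time zero by all the other random variables. Throughout, put
$$
\Omega_0:=\Big\{\sup_{t\leq1}|V_t-v|\leq1\Big\},\qquad Y_t:=X_t+(1-t)V_t-\phi.
$$
Then $\dif Y_t=(1-t)\dif V_t$ and $Y_1=X_1-\phi$. By Doob's inequality, (L3) implies
\begin{align}\label{Om0}
\bP(\Omega_0^c)\leq2Q.
\end{align}

\begin{lemma}\label{Base}
There is a lens $(\sigma_0,\phi)$ in which $\phi$ is uniform on $\mG$ and $\sigma_0$ is determined by $\phi$.
\end{lemma}

\begin{proof}
Choose smooth functions $\chi_1,\chi_2,\chi_3$ with values in $[0,1]$ as follows. The function $\chi_1$ is supported in $(0,1)$ and equals $1$ on $[\frac14,\frac12]$. The function $\chi_2$ is supported in $(-3,3)$ and equals $1$ on $[-2,2]$. The function $\chi_3$ is $L$-periodic, vanishes for $|y|_L\leq\eta\eps$ and equals $1$ for $|y|_L\geq2\eta\eps$. Define
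$$
\sigma_0(t,x,v):=\lambda+\tfrac12\sqrt Q\,\chi_1(t)\chi_2(v)\chi_3(x+(1-t)v-\phi).
$$
Since $\sigma_0^2\leq Q$, (L3) holds. If $|v|\geq5$, then on $\Omega_0$ the solution coincides with the one for $\sigma\equiv\lambda$, which is independent of $\phi$. So the probability in (L2) is at most $19\delta+2Q\leq q$.

Let $|v|\leq1$, and use Lemma \ref{Mart} on $[0,1]$ with $\ell_1=2\eta\eps$. On $\Omega_0\cap\{T_1=\infty\}$ we have $\<Y\>_1\geq Q/128$. By \eqref{M1}, this event has probability $\lesssim L/\sqrt Q=\eta$. By \eqref{M2}, $\bP(T_1<\infty=T_2,\ |Y_1|_L>\eps)\leq2\eta$. After $T_2$, we have $\sigma_0=\lambda$ until $|Y|_L$ reaches $\eta\eps$, and so this level is reached with probability at most $2\lambda^2/(\eta\eps)^2\leq\eta$. Together with \eqref{Om0}, these bounds give (L1).
\end{proof}

\subsection{A large lens made of small ones}
Suppose that a lens is given. Define
$$
\tau_j:=\eta^{2j-2},\quad r_j:=1-\tau_j,\quad\eps_j:=\eta^{3j}L,\quad\eps_j':=\sqrt\eta\,\eps_j,\quad\gamma_j:=\eta^{60+j}\qquad(1\leq j\leq J),
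$$
together with $r_{J+1}:=1$ and $\eps_0:=L$. Then $\eps_J=\eps$ and
\begin{align}\label{Par}
\tau_j\gamma_j=\eta\eps_j,\qquad h\tau_j\leq\eta\eps_j,\qquad Nh=\eta^{-9},\qquad Nq=\eta,\qquad2Nh^2\leq\tau_j/2.
\end{align}
We call $[r_j,r_{j+1}]$ the $j$-th \emph{stage}. Its purpose is to reduce $|Y|_L$ from $\eps_{j-1}$ to $\eps_j$. Each stage begins with $N$ consecutive intervals of length $2h^2$, called \emph{slots}. Enumerate all slots chronologically as $[t_i,t_i+2h^2]$, $1\leq i\leq JN$, and let $j(i)$ be the stage of slot $i$. In the slots of stage $j$ we have $\tau_j/2\leq1-t\leq\tau_j$.

Take the following independent objects: a variable $\phi$ uniform on $\mG$ and, for each slot $i$, a copy $(\sigma^i,\phi_i)$ of the given lens, a velocity $c_i$ uniform on $[-3,3]$, and a delay $U_i$ uniform on $[0,\eps]$. For $l\in\mZ$ put
\begin{gather*}
t_i':=t_i+h^2,\qquad s_i:=t_i'+h^2U_i,\qquad x_{i,l}:=c_i(s_i-t_i)+h^3(\phi_i+lL),\\
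R_{i,l}:=[s_i,s_i+\theta]\times[x_{i,l}-7\eps h^3,x_{i,l}+7\eps h^3].
\end{gather*}
We call the rectangles $R_{i,l}$ \emph{gates}. They are pairwise disjoint, lie in the second halves of the slots, and do not depend on $\phi$. The gate $R_{i,l}$ is \emph{active} if
\begin{align}\label{Act}
|x_{i,l}+(1-s_i)c_i-\phi|_L>2\eps'_{j(i)}.
\end{align}
Fix $\psi\in C_c^\infty((0,1)\times(-7,7))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[\frac14,\frac34]\times[-6,6]$. Define
\begin{align}\label{Rec}
\begin{split}
\sigma(t,x,v):=\lambda&+\sum_i\Big[\sigma^i\Big(\frac{t-t_i}{h^2},\frac{x-c_i(t-t_i)}{h^3},\frac{v-c_i}h\Big)-\lambda\Big]\\
&+\sum_{R_{i,l}\ {\rm active}}\frac{\gamma_{j(i)}}{\sqrt\theta}\,\psi\Big(\frac{t-s_i}\theta,\frac{x-x_{i,l}}{\eps h^3}\Big).
\end{split}
\end{align}
At each point at most one summand is nonzero, so $\lambda\leq\sigma\leq\Lambda$. The other regularity requirements of Definition \ref{Lens} are clear. Note that $\sigma$ depends on $v$ only during the intervals $[t_i,t_i']$.

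\begin{proposition}\label{Key}
The pair $(\sigma,\phi)$ is a lens.
\end{proposition}

Fix an admissible $\Sigma$ and an initial point, and let $(X,\bV)$ solve \eqref{Sys} with the coefficient \eqref{Rec}. We say that the path \emph{meets} a gate if $(t,X_t)$ belongs to it for some $t$. Let $\sH_i$ be generated by $\phi$, the objects attached to the slots before $i$, and $B$ up to time $t_i$, where $t_{JN+1}:=1$. Set
$$
w_i:=\frac{V_{t_i}-c_i}h,\qquad\tilde X_i:=\frac{X_{t_i'}-c_ih^2}{h^3},\qquad\tilde V_i:=\frac{V_{t_i'}-c_i}h.
$$
For $u\in[0,\theta]$, the rescaled distance to the centres of the gates and its prediction at time $t_i'$ are
$$
\xi_i(u):=h^{-3}\min_l|X_{s_i+u}-x_{i,l}|,\qquad\tilde\xi_i(u):=|\tilde X_i+(U_i+u/h^2)\tilde V_i-\phi_i|_L.
$$
We shall use the events
\begin{gather*}
C_i:=\{|w_i|\leq1,\ |\tilde X_i-\phi_i|_L\leq\eps,\ |\tilde V_i|\leq2\},\qquad
F_i:=\{|w_i|\geq5,\ \tilde\xi_i(0)\leq9\eps\},\\
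D:=\Big\{\max_i\sup_{u\in[0,\theta]}|\xi_i(u)-\tilde\xi_i(u)|>\eps\Big\}.
\end{gather*}
Here $C_i$ is a correct detection of the velocity $c_i$ and $F_i$ is a false one. Both belong to $\sH_{i+1}$.

\begin{lemma}\label{Slot}
\begin{enumerate}[(a)]
\item $\bP(C_i|\sH_i)\leq h$, and $\bP(C_i|\sH_i)\geq h/6$ on $\{|V_{t_i}|\leq2\}$.
\item $\bP(|w_i|<5\,|\sH_i)\leq2h$, and $\bP(|w_i|\geq5,\ \tilde\xi_i(u)\leq9\eps\,|\sH_i)\leq q$ for each $u\in[0,\theta]$.
\item $\bE\int_{t_i}^{t_i'}\sigma^2(t,X_t,V_t)\dif t\leq h^2Q$.
\item $\bP(D)\lesssim\eta^{900}$.
\item Let $|v|\leq1+1/\delta$. On $\Omega_0\setminus D$ the path meets at most one gate in each slot, and if it meets $R_{i,l}$, then $|X_{s_i}-x_{i,l}|\leq8\eps h^3$ and $\tilde\xi_i(0)\leq9\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1:=(1,0)$. The process
$$
\Big(h^{-3}(X_{t_i+h^2t}-c_ih^2t),\ h^{-1}(\bV_{t_i+h^2t}-c_ie_1)\Big),\qquad t\in[0,1],
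$$
solves \eqref{Sys} with the coefficient $\sigma^i$, the admissible matrix $\Sigma(c_ie_1+h\,\cdot)$ and initial velocity $w_i$. Its driving Brownian motion, $(\sigma^i,\phi_i)$ and $U_i$ are independent of $\sH_i$ and $c_i$. We may therefore apply (L1)--(L3) conditionally on $\sH_i$ and $c_i$. Averaging over $c_i$ gives (a), (b) and (c).

By the definitions,
\begin{align*}
h^3|\xi_i(u)-\tilde\xi_i(u)|&\leq|X_{s_i+u}-X_{t_i'}-(s_i+u-t_i')V_{t_i'}|+|c_i|u\\
&\leq\sup_{[t_i',s_i]}|V-V_{t_i'}|+\theta\sup_{[s_i,s_i+\theta]}|V-V_{s_i}|+3\theta.
\end{align*}
We have $\sigma=\lambda$ on $[t_i',s_i]$ and $\sigma^2\leq1/\theta$ everywhere. So the last line has second moment $\lesssim\eta^{2000}$. Since $\eps h^3=\eta^{477}$, Chebyshev's inequality gives $\bP(D)\lesssim N\eta^{2000-954}$, which proves (d).

In (e), $X$ moves by at most $(2+1/\delta)\theta\leq\eps h^3$ during $[s_i,s_i+\theta]$. The gaps between the gates of a slot have length $(L-14\eps)h^3$. The assertions follow.
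\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
We verify (L3), (L2) and (L1), in this order.

({\sc Step 1: (L3)}) Let $G$ be the union of the active gates. By Lemma \ref{Slot}(c),
\begin{align}\label{Noise}
\bE\int_0^1\1_{G^c}(t,X_t)\sigma^2\dif t\leq JNh^2Q+\lambda^2\lesssim\eta^{203}.
\end{align}
By Lemma \ref{Slot}(b) and (d), for each $u\in[0,\theta]$,
$$
\bP(\xi_i(u)\leq7\eps)\leq2h+q+\bP(D)\lesssim h.
$$
During $[s_i,s_i+\theta]$ we have $\sigma^2\leq4\gamma_{j(i)}^2/\theta$. Hence
$$
\bE\int_0^1\1_G(t,X_t)\sigma^2\dif t\lesssim JNh\gamma_1^2\lesssim\eta^{113}.
$$
As $Q=\eta^{112}$, this proves (L3), and so \eqref{Om0} is available.

({\sc Step 2: (L2)}) Fix $u\geq0$. Suppose first that $|v|\geq1+1/\delta$. On $\Omega_0$ we have $\eps|V_1|\geq L$. Thus, given everything except $U$, the variable $X_1+(U+u)V_1-\phi$ is uniform on an interval of length at least $L$. The probability in (L2) is then at most $36\delta+2Q\leq q$.

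Now let $5\leq|v|\leq1+1/\delta$. We show that the path meets few gates, and for this reason carries little information about $\phi$. On $\Omega_0$ we have $|w_i|\geq1/h\geq5$ for all $i$. By Lemma \ref{Slot}(e), on $\Omega_0\setminus D$ the number of gates met is at most $\sum_i\1_{F_i}$. By Lemma \ref{Slot}(b) and successive conditioning, any $k$ of the events $F_i$ occur together with probability at most $q^k$. Therefore
\begin{align}\label{Few}
\bP(\text{more than $110$ gates are met})\leq2Q+\bP(D)+(JNq)^{111}\lesssim\eta^{111}.
\end{align}

For $f\in\mG$, let $(X^f,\bV^f)$ be the solution obtained by putting $f$ in place of $\phi$ in \eqref{Act}, all other random objects being unchanged. This family and $U$ are jointly independent of $\phi$, and $(X,\bV)=(X^\phi,\bV^\phi)$. List the distinct gates met by $X^f$ in the order of first contact, and record for each whether it is active for $f$. This gives a finite binary word ${\bf w}(f)$. We claim that, almost surely,
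\begin{align}\label{Word}
{\bf w}(f)={\bf w}(f')\quad\Longrightarrow\quad(X^f,\bV^f)=(X^{f'},\bV^{f'}).
\end{align}
Indeed, the coefficients for $f$ and $f'$ agree outside the closed set formed by the gates that are active for exactly one of them. By pathwise uniqueness, the two solutions agree until they hit this set. If they do hit it, they meet there the same gate for the first time, with the same rank in both lists, and the two words differ in that letter. This proves \eqref{Word}.

There are fewer than $2^{111}$ binary words of length at most $110$. So $X_1^f+(U+u)V^f_1$ takes fewer than $2^{111}$ values as $f$ ranges over the points whose word has length at most $110$. By \eqref{Grid}, at most $19\cdot2^{111}$ of these points satisfy $|X_1^f+(U+u)V_1^f-f|_L\leq9\eps$. Averaging over $\phi$ and using \eqref{Few}, we see that the probability in (L2) is at most
$$
19\cdot2^{111}\delta+C\eta^{111}\leq q.
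$$

({\sc Step 3: a good event}) From now on $|v|\leq1$. Put $M_t:=\int_0^t\1_{G^c}(r,X_r)\dif V_r$. Let $\Omega_1$ be the subset of $\Omega_0\setminus D$ on which no $F_i$ occurs, $\sup_{t\leq1}|M_t|\leq h$, and at least $Nh/12$ of the events $C_i$ occur in each stage.

We have $\bP(\bigcup_iF_i)\leq JNq=J\eta$. By \eqref{Noise}, $\bP(\sup|M|>h)\lesssim\eta^3$. For each stage, Lemma \ref{Slot}(a) shows that the sum over its slots of $\1_{C_i}-\bP(C_i|\sH_i)$ has second moment at most $Nh$, while the sum of $\bP(C_i|\sH_i)$ is at least $Nh/6$ on $\Omega_0$. Chebyshev's inequality and $Nh=\eta^{-9}$ now give
\begin{align}\label{Om1}
\bP(\Omega_1^c)\lesssim\eta.
\end{align}

Suppose that $\Omega_1$ holds and the path meets a gate $R_{i,l}$ of stage $j$. Since $F_i$ fails, Lemma \ref{Slot}(e) gives $|w_i|<5$. As $\dif V=\dif M$ on $[t_i,s_i)$, we get $|V_{s_i}-c_i|\leq7h$. Hence, by \eqref{Par},
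$$
|x_{i,l}+(1-s_i)c_i-\phi-Y_{s_i}|\leq8\eps h^3+7h\tau_j\leq8\eta\eps_j\leq\eps_j'.
$$
Comparing with \eqref{Act}, we conclude that this gate is
\begin{align}\label{Rule}
\text{active if }|Y_{s_i}|_L>3\eps_j',\qquad\text{inactive if }|Y_{s_i}|_L\leq\eps_j'.
\end{align}

({\sc Step 4: (L1)}) Fix $j$ and put
$$
E_j:=\Omega_1\cap\{|Y_{r_j}|_L\leq\eps_{j-1},\ |Y_{r_{j+1}}|_L>\eps_j\}.
$$
We show that $\bP(E_j)\lesssim\sqrt\eta$. Let $T_1,T_2$ be as in Lemma \ref{Mart} on $[r_j,r_{j+1}]$, with $\ell_1=3\eps_j'$. There are three cases.

\emph{Case $T_1=\infty$.} If $C_i$ occurs, then $\tilde\xi_i\leq5\eps$ on $[0,\theta]$, and so $\xi_i\leq6\eps$ on $\Omega_1$. For such a slot of stage $j$, the path stays within $6\eps h^3$ of the centre of one gate during all of $[s_i,s_i+\theta]$. By \eqref{Rule} this gate is active. So $\<Y\>$ increases in this slot by at least
$$
\Big(\frac{\tau_j}2\Big)^2\cdot\frac12\cdot\frac{\gamma_j^2}\theta\cdot\frac\theta2=\frac{\eta^2\eps_j^2}{16}.
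$$
There are at least $\eta^{-9}/12$ such slots, so $\<Y\>_{r_{j+1}}-\<Y\>_{r_j}\geq\eps_{j-1}^2/(192\eta)$. By \eqref{M1}, this part of $E_j$ has probability at most $\sqrt{192\eta}$.

\emph{Case $T_1<\infty=T_2$.} By \eqref{M2}, this part of $E_j$ has probability at most $3\sqrt\eta$.

\emph{Case $T_2<\infty$.} Put $T_3:=s_i+\theta$ if $T_2\in[s_i,s_i+\theta]$ for some $i$, and $T_3:=T_2$ otherwise. Then $\<Y\>_{T_3}-\<Y\>_{T_2}\leq8\tau_j^2\gamma_j^2=8\eta^2\eps_j^2$. So, outside an event of probability at most $32\eta$, we have $|Y_{T_3}|_L\leq\eps_j'/2$. Assume this and $\Omega_1$. Integration by parts gives, for $t\in[T_3,r_{j+1}]$,
$$
\Big|\int_{T_3}^t(1-r)\dif M_r\Big|\leq3\tau_jh\leq\eps_j'/2.
$$
Suppose that the path meets an active gate of stage $j$ with $s_i>T_3$, and take the first such slot. Then $\dif V=\dif M$ on $(T_3,s_i)$, so $|Y_{s_i}|_L\leq\eps_j'$, contrary to \eqref{Rule}. Therefore $\dif V=\dif M$ on $(T_3,r_{j+1}]$ and $|Y_{r_{j+1}}|_L\leq\eps_j'$. Thus this part of $E_j$ has probability at most $32\eta$.

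Finally, $|Y_0|_L\leq\eps_0$ always holds. So on $\Omega_1\setminus\bigcup_jE_j$ we have $|X_1-\phi|_L\leq\eps_J=\eps$ and $\sup|V|\leq2$. By \eqref{Om1}, this event has probability at least $1-C\sqrt\eta\geq\frac12$.
\end{proof}

\subsection{Iteration}\label{Iter}
Consider the infinite rooted tree in which every vertex has $JN$ children. Attach to each vertex three variables that are uniform on $\mG$, $[-3,3]$ and $[0,\eps]$ respectively, all independent. Let $\phi$ be the first variable of the root, and let $(\phi_i,c_i,U_i)$ be the variables of its $i$-th child.

Let $\sigma_0$ be given by Lemma \ref{Base}. Define $\sigma_{n+1}$ by \eqref{Rec}, taking for $\sigma^i$ the function $\sigma_n$ built from the subtree at the $i$-th child. By Proposition \ref{Key}, $(\sigma_n,\phi)$ is a lens for every $n$.

Define $\bar\sigma_n$ by the same recursion, starting from $\bar\sigma_0\equiv\lambda$. The functions $\bar\sigma_n$ belong to $C_b^\infty$, take values in $[\lambda,\Lambda]$, increase with $n$, and do not depend on $v$. Put
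$$
\sigma_\infty(t,x):=\lim_n\bar\sigma_n(t,x),\quad K_0:=[0,1],\quad K_{n+1}:=\bigcup_i(t_i+h^2K_n),\quad K:=\bigcap_nK_n.
$$
The compact sets $K_n$ decrease and have measure $(JNh^2)^n$, so $K$ is a null set. The second sum in \eqref{Rec} is the same for both recursions and for all $n$. Hence, by induction on $n$,
\begin{align}\label{Agree}
\sigma_m(t,x,v)=\bar\sigma_m(t,x)=\sigma_\infty(t,x),\qquad t\notin K_n,\ m\geq n.
\end{align}
In particular $\sigma_\infty$ is smooth for $t\notin K$, and equals $\lambda$ for $t\notin(0,1)$.

\section{Non-uniqueness of classical martingale solutions}

For a realization of the tree and a large number $S$, both to be chosen, we consider two cases:
\begin{align*}
&\text{(A)}\quad d\geq1,\quad\sigma(t,x):=\sigma_\infty(t-1,x_1),&&F:=\{(t,x):t-1\in K\};\\
&\text{(B)}\quad d\geq2,\quad\sigma(t,x):=\sigma_\infty(x_2/S,x_1),&&F:=\{(t,x):x_2/S\in K\}.
\end{align*}
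In both cases $\sigma$ is smooth outside the closed null set $F$. In (B) it is independent of $t$, and the second coordinate serves as a clock. Components of processes are written $X^{(k)},V^{(k)}$. Until further notice $b=0$.

\begin{lemma}\label{Limit}
Let $\hat\sigma_n(t,x,v)$ be Borel functions with values in $[\lambda,\Lambda]$. Suppose that on each compact set of points $(t,x)$ disjoint from $F$ we have $\hat\sigma_n=\sigma$ for all large $n$ and all $v$. Let $Z^n$ be weak solutions of $\dif\dot X_t=\hat\sigma_n(t,Z_t)\dif W_t$ starting from the same $(s,\nu)$. Then their laws are tight, and every accumulation point is a classical martingale solution for $\sigma$. Its density is smooth in $\{t>s,\ (t,x)\notin F\}$.
\end{lemma}

\begin{proof}
Tightness follows from $\hat\sigma_n\leq\Lambda$. By Skorokhod's representation we may assume that, along a subsequence, $Z^n\to Z$ locally uniformly almost surely. Then $\dot X=V$ and $V-V_s$ is a martingale.

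We claim that $(t,X_t)\notin F$ for almost all $t$. In case (A) this is clear. In case (B), the submartingale property of $|V^{(2)}_t-V^{(2)}_s|^2-\lambda^2t$ passes to the limit, so $\dif\<V^{(2)}\>_t\geq\lambda^2\dif t$. By the occupation times formula, $V^{(2)}_t\neq0$ for almost all $t$. Since $K$ is null, the area formula for the $C^1$ path $X^{(2)}$ gives $\int\1_K(X^{(2)}_t/S)|V_t^{(2)}|\dif t=0$. The claim follows.

Consequently $\hat\sigma_n(t,Z^n_t)\to\sigma(t,X_t)$ for almost all $t$, almost surely. By dominated convergence, $Z$ has the martingale property in Definition \ref{Def}(i). The measure $\bP(Z_t\in\dif z)\dif t$ gives no mass to $F\times\mR^d$. Outside this set it solves
\begin{align}\label{Fw}
\p_t\rho+v\cdot\nabla_x\rho=\tfrac12\sigma^2\Delta_v\rho,
\end{align}
so it has a smooth density there by H\"ormander's hypoellipticity theorem \cite{Ho67}. In particular, $Z_t$ has a density for almost all $t$.
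\end{proof}

The choice $\hat\sigma_n=\sigma$ shows that every weak solution for $\sigma$ meets the density requirement of Definition \ref{Def}.

\begin{proposition}\label{Two}
In each of the cases (A) and (B), the realization and $S$ can be chosen so that the following holds. There are a probability density $f_*\in C^\infty_c(\mR^{2d})$, supported in $\{x_2<0\}$ in case (B), and two classical martingale solutions $\mP',\mP''$ starting from $(1,f_*)$ whose laws at time $2$ differ.
\end{proposition}

\begin{proof}
It suffices to treat $d=1$ in (A) and $d=2$ in (B). Further coordinates can be added by integrating $\sigma$ against independent Brownian motions, with independent initial data having smooth compactly supported densities. We shift time so that $[1,2]$ becomes $[0,1]$.

In Steps 1 and 2 the tree is random and independent of $(Z_0,W)$. We find a density $f_*\leq1$, coefficients $\hat\sigma_n$ as in Lemma \ref{Limit}, and a compact set $E$ depending on $\phi$, such that the corresponding solutions satisfy
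\begin{align}\label{Foc}
\bP(Z^n_1\in E)\geq\tfrac13\ \text{ for all }n,\qquad{\rm Leb}(E)\leq\tfrac14.
\end{align}

({\sc Step 1: case (A)}) Take $\hat\sigma_n:=\sigma_n$, a density $f_*\leq1$ supported in $[-1,1]^2$, and
$$
E:=\{|x-\phi|_L\leq\eps,\ |x|\leq3,\ |v|\leq2\}.
$$
Then ${\rm Leb}(E)\lesssim\delta$, and \eqref{Foc} follows from (L1) with $\Sigma={\mathbb I}$.

({\sc Step 2: case (B)}) Take the bounded and locally Lipschitz coefficient
$$
\hat\sigma_n(x,v):=\sigma_n\Big(\frac{x_2}S,\ x_1,\ \frac{Sv_1}{v_2\vee(S/2)}\Big),
$$
and a density $f_*\leq1$ supported in
$$
\{|x_1|\leq1,\ |v_1|\leq\tfrac12,\ -2\leq x_2\leq-1,\ |v_2-S|\leq1\}.
$$
We suppress $n$ from the solution. Below, $o(1)$ refers to $S\to\infty$. It is uniform in $n$, because only the bound $\hat\sigma_n\leq\Lambda$ enters. Put
$$
\zeta:=S/V^{(2)},\qquad w:=\zeta V^{(1)},\qquad T_0:=\inf\{t:X^{(2)}_t=0\}.
$$
Both $T_0$ and $\sup_{t\leq T_0}|V_t-V_0|$ tend to zero in probability. So the event
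$$
A:=\{T_0\leq1,\ |w_{T_0}|\leq1,\ |\zeta_{T_0}-1|\leq\tfrac1{20}\}
$$
has probability $1-o(1)$. Up to $T_0$ the coefficient equals $\lambda$, so the path up to $T_0$ is independent of the tree.

On $A$, let $T$ be the first time after $T_0$ at which $X^{(2)}=S$ or $(w,\zeta)$ reaches the boundary of $\Pi:=[-3,3]\times[\frac9{10},\frac{11}{10}]$. Note that $T-T_0\leq\frac{11}{10}$. Let $\tilde\bP$ have the density
$$
V^{(2)}_T/V^{(2)}_{T_0}\in[\tfrac9{11},\tfrac{11}9]
$$
with respect to $\bP(\cdot|A)$. This change of measure preserves the joint law of the tree and the path up to $T_0$. By Girsanov's theorem, under $\tilde\bP$ the driving Brownian motion on $[T_0,T]$ is $(W^{(1)},\tilde W^{(2)})$, where $\dif\tilde W^{(2)}=\dif W^{(2)}-\hat\sigma_n\dif t/V^{(2)}$. It\^o's formula gives
$$
\dif\zeta=-\hat\sigma_n\frac{\zeta^2}S\dif\tilde W^{(2)},\qquad
\dif w=\hat\sigma_n\zeta\Big(\dif W^{(1)}-\frac wS\dif\tilde W^{(2)}\Big).
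$$
Use $u:=X^{(2)}_t/S$ as a new time. Then $\dif t=\zeta\dif u$, $\dif X^{(1)}=w\dif u$ and $\hat\sigma_n=\sigma_n(u,X^{(1)},w)$. So, until it is stopped, $(X^{(1)},(w,\zeta))$ solves \eqref{Sys} with the lens $\sigma_n$ and
$$
\Sigma(w,\zeta)=\zeta^{3/2}\begin{pmatrix}1&-w/S\\0&-\zeta/S\end{pmatrix},\qquad(w,\zeta)\in\Pi.
$$
Extend $\Sigma$ to $\mR^2$ by composing it with the nearest point projection onto $\Pi$. It is admissible for $S\geq5$. Continue the stopped process to $u=1$ as a solution of \eqref{Sys}, using an independent Brownian motion.

The second row of $\Sigma$ is $O(1/S)$, so $\sup_u|\zeta-\zeta_{T_0}|<\frac1{20}$ with $\tilde\bP$-probability $1-o(1)$. On this event and the event in (L1), the pair $(w,\zeta)$ stays in the interior of $\Pi$. Returning to $\bP$, we obtain
$$
\bP\big(A,\ X^{(2)}_T=S,\ |X^{(1)}_T-\phi|_L\leq\eps\big)\geq\tfrac9{22}-o(1).
$$
Likewise, (L3) gives $\bE\big(\1_A\int_{T_0}^T\hat\sigma_n^2\dif t\big)\leq\frac{11}9\cdot\frac{11}{10}Q\leq2Q$. By Doob's inequality,
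$$
\bP\Big(A,\ \sup_{[T_0,T]}|V-V_{T_0}|>1\Big)\leq4Q.
$$
If $X^{(2)}_T=S$ and $|V^{(2)}-S|\leq3$ on $[0,T]$, then $T=1+O(1/S)$. The oscillation of $V$ over an interval of length $O(1/S)$ around $1$ tends to zero in probability. Hence, with probability at least $\frac9{22}-4Q-o(1)$, the point $Z_1$ lies in
$$
E:=\{|x_1-\phi|_L\leq2\eps,\ |x_1|\vee|x_2-S|\leq5,\ |v_1|\vee|v_2-S|\leq3\}.
$$
Again ${\rm Leb}(E)\lesssim\delta$. Thus \eqref{Foc} holds for a large $S$ that is independent of $n$.

({\sc Step 3}) In both cases, let $p_n$ be the conditional probability of $\{Z_1^n\in E\}$ given the tree. By \eqref{Foc} and Fatou's lemma, $\bE\limsup_np_n\geq\frac13$. Fix a realization with $\limsup_np_n\geq\frac13$. By \eqref{Agree}, Lemma \ref{Limit} applies. Since $E$ is closed, a suitable subsequence converges to a classical martingale solution $\mP'$ with $\mP'(\omega_1\in E)\geq\frac13$.

Now repeat the approximation with $\bar\sigma_n$ in place of $\sigma_n$. These coefficients are smooth and independent of $v$, so the forward equation has the form \eqref{Fw}. By the maximum principle, the densities are at most $\|f_*\|_\infty\leq1$. Hence any accumulation point $\mP''$ satisfies $\mP''(\omega_1\in E)\leq{\rm Leb}(E)\leq\frac14$. By \eqref{Agree} and Lemma \ref{Limit}, it is a classical martingale solution for the same $\sigma$.
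\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
{\bf(Non-uniqueness)} Let $\sigma$ be given by Proposition \ref{Two}, in case (A) for part (i) and in case (B) for part (ii). Let $\nu$ be arbitrary. By Lemma \ref{Limit}, applied to the approximations $\bar\sigma_n$, there is a classical martingale solution $\mP$ with $b=0$ starting from $(0,\nu)$.

({\sc Step 1}) We claim that the law of $\omega_1$ under $\mP$ has a continuous and strictly positive density $\rho_1$ near the support of $f_*$. In case (A) this holds because $\sigma=\lambda$ up to time $1$.

In case (B), $\rho$ is a smooth nonnegative solution of \eqref{Fw} with $\sigma=\lambda$ in $\{t>0,\ x_2<0\}$. Harnack's inequality (see \cite{GIMV19}) bounds its supremum over a small earlier cylinder by a multiple of $\rho_1(z)$. So it is enough to show that $(t,Z_t)$ visits every nonempty open set $O\subset(0,1)\times\mR^{2d}$ with positive probability.

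Condition on $Z_0$, and choose a smooth curve $y$ with $(y_0,\dot y_0)=Z_0$ such that $(t,y_t,\dot y_t)$ passes through $O$. For $k>0$, Girsanov's theorem gives a measure, equivalent on $[0,1]$, under which $\Delta:=V-\dot y$ has drift $-k\1_{\{\Delta\neq0\}}\Delta/|\Delta|$. Under this measure, It\^o's formula for $|\Delta|^2$ yields $2k\,\bE\int_0^1|\Delta_t|\dif t\leq d\Lambda^2$. The path visits $O$ whenever $\int_0^1|\Delta_t|\dif t$ is small enough. Taking $k$ large proves the claim.

({\sc Step 2}) Choose $c>0$ such that $g:=cf_*/\rho_1\leq1$, where $g:=0$ outside the support of $f_*$. Follow $\mP$ up to time $1$. Then, with probability $g(\omega_1)$, continue with the regular conditional law of $\mP'$ given its initial point $\omega_1$; otherwise continue with $\mP$. Martingale problems are stable under conditioning and concatenation (see \cite[Section 6.1]{SV}), so this defines a classical martingale solution starting from $(0,\nu)$.

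Do the same with $\mP''$. The laws at time $2$ of the two solutions differ by
$$
c\,(\mP'\circ\omega_2^{-1}-\mP''\circ\omega_2^{-1})\neq0.
$$
Their convex combinations give infinitely many solutions.

For a bounded drift $b$, the function $b/\sigma$ is bounded. Girsanov's transformation is therefore a bijection between the solutions with drift $0$ and those with drift $b$, and it preserves null sets on finite time intervals. This proves (i) and (ii).

\medskip

{\bf(Uniqueness for $d=1$)} Existence follows from Theorem \ref{Lin}. For uniqueness we may assume $b=0$, again by Girsanov's theorem. Let $(X,V)$ be a weak solution, and put
$$
A_t:=\int_0^t\sigma^2(X_r)\dif r,\qquad\Psi(x):=\int_0^x\sigma^2(y)\dif y.
$$
Then $V_t=V_0+B_{A_t}$ for a Brownian motion $B$ independent of $Z_0$. The identity $\int_{X_0}^{X_t}f(y)\dif y=\int_0^tf(X_r)V_r\dif r$ holds for continuous $f$, and by a monotone class argument for bounded Borel $f$. Taking $f=\sigma^2$, we get
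$$
X_t=\Xi_{A_t},\qquad\text{where}\quad\Xi_u:=\Psi^{-1}\Big(\Psi(X_0)+\int_0^u(V_0+B_r)\dif r\Big).
$$
Moreover,
$$
t=\int_0^t\sigma^{-2}(X_r)\dif A_r=\int_0^{A_t}\sigma^{-2}(\Xi_u)\dif u.
$$
Thus $A$, and with it $(X,V)$, is a fixed measurable function of $(Z_0,B)$. Its law is determined by $\nu$, which proves (iii).
\end{proof}

\end{document}
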